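\documentclass{article}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremone}{Theorem 1}
\newtheorem*{theoremtwo}{Theorem 2}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Berk}{{\mathbf{P}^1_K}}
\newcommand{\Hyp}{{\mathbf{H}_K}}
\newcommand{\nas}{\operatorname{NAS}}
\newcommand{\bdv}{\operatorname{BDV}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dir}[1]{\overrightarrow{#1}}

\title{Counting non-attracting subtrees\\ with inverse branches}
\author{Claude}
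\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a rational function of degree $d$ act on the Berkovich projective line. Bottiglione attached a degree to each connected component of the set of non-attracting fixed points, proved that these degrees add up to $d$, and showed that an associated discrete measure equidistributes under iteration. We give a short proof of both results. The rational function has $d$ inverse branches defined on the whole line, none of which increases hyperbolic distances. Each branch singles out one fixed point, and Bottiglione's measure is the sum of the Dirac masses at these $d$ points. The count needs no potential theory.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Background and motivation.}
Fix a complete, algebraically closed, nontrivially valued non-archimedean field $K$. A rational function $R\in K(z)$ of degree $d$ acts on the Berkovich projective line $\Berk$, a compact tree containing $\PP^1(K)$. For $d\geq2$, Favre and Rivera-Letelier show in \cite{FRL10} that iterated preimages equidistribute to a probability measure $\nu_R$, the equilibrium measure. In \cite{FRL26} they conjecture that the same holds for repelling periodic points weighted by their local degrees.

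One obstacle is that $d$ does not determine the weighted number of repelling fixed points. Exact counts are known for related objects. Rumely's crucial weights add up to $d-1$ \cite{Rum17}. Faber and Patra reprove this without potential theory in \cite{FP26a}, and they bound the number of components of the fixed locus in \cite{FP26a,FP26b}. For polynomials, the local degrees of the repelling fixed points do add up to $d$, by a formula of Rivera-Letelier recorded in \cite[\S4]{FP26b}. In \cite{Bot26} Bottiglione finds a count with total $d$ that holds for every rational function. The purpose of this paper is to give a simpler proof of his theorem.

\paragraph{Main results.}
We use the definitions of \cite{Bot26}. A \textbf{non-attracting subtree} is a connected component of the set of fixed points of $R$ in $\Berk$ that are not attracting, and $\nas(R)$ is the set of these components. Choose a base point $\alpha$ in $\Hyp=\Berk\smallsetminus\PP^1(K)$. For $\Gamma\in\nas(R)$ let $r_\Gamma(\alpha)$ be the point of $\Gamma$ nearest to $\alpha$. Writing $\deg_R\zeta$ for the local degree at $\zeta$, put
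\[
\deg_R\Gamma=1+\sum_{\zeta\in\Gamma}(\deg_R\zeta-1),
\qquad
\tau_R^\alpha=\sum_{\Gamma\in\nas(R)}\Big(\delta_{r_\Gamma(\alpha)}+\sum_{\zeta\in\Gamma}(\deg_R\zeta-1)\,\delta_\zeta\Big).
\]
All terms are nonnegative, and we do not assume in advance that the sums are finite.

\begin{theorem}[\cite{Bot26}, Theorem 1]\label{thm:count}
For every nonconstant $R\in K(z)$ and every $\alpha\in\Hyp$, the measure $\tau_R^\alpha$ has total mass $\deg R$ and gives mass $\deg_R\Gamma$ to each $\Gamma\in\nas(R)$. Hence
\[
\sum_{\Gamma\in\nas(R)}\deg_R\Gamma=\deg R.
\]
\end{theorem}

In its full form the theorem also identifies $\tau_R^\alpha-(\deg R)\delta_\alpha$ with the Laplacian of an explicit function. We state and prove that form in Section~\ref{sec:counting}. The same argument leads to the equidistribution theorem.

\begin{theorem}[\cite{Bot26}, Theorem 2]\label{thm:equi}
If $\deg R\geq2$ and $\alpha\in\Hyp$, then $(\deg R)^{-n}\tau^\alpha_{R^n}\to\nu_R$ weakly as $n\to\infty$.
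\end{theorem}

The proof in \cite{Bot26}, which is the only one we know of, studies the number $t_R^\alpha(x)$ of preimages of $x$ that lie behind $x$ as seen from $\alpha$. It computes this number along every direction by a case analysis, confines its support to a tree with finitely many ends, and calculates Laplacians on finite subgraphs approximating that tree. Equidistribution is then obtained through Arakelov--Green's functions.

We instead exhibit the $d$ objects being counted. There are three steps.
\begin{enumerate}[(1)]
\item Since $\Berk$ is a tree, $R^{-1}$ splits into $d$ branches $g_1,\dots,g_d$ defined on all of $\Berk$. None of them increases hyperbolic distances (Proposition~\ref{prop:global}).
\item The points $x$ such that $g_i(x)$ lies behind $x$ form a single segment $[\alpha,p_i)$, and $p_i$ is fixed (Lemma~\ref{lem:segment}).
\item A point $\zeta\in\Gamma$ is fixed by $\deg_R\zeta$ of the branches. All of these have $p_i=\zeta$ if $\zeta=r_\Gamma(\alpha)$, and all but one do otherwise (Section~\ref{sec:counting}).
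\end{enumerate}
The outcome is that $\tau_R^\alpha=\delta_{p_1}+\dots+\delta_{p_d}$. Thus $\deg_R\Gamma$ is the number of branches whose point $p_i$ lies in $\Gamma$. The applications to repelling points in \cite[Theorems 3--5]{Bot26} are short deductions from Theorems~\ref{thm:count} and~\ref{thm:equi}, and we do not repeat them.

Several ingredients have earlier sources. Producing fixed points from inverse branches is classical in complex dynamics; see Lyubich \cite{Lyu83}. Step (1) is a relative of Whyburn's lifting theorem for dendrites (see \cite{CCK00}) and of the splitting of Almgren's multiple-valued functions over an interval (see \cite{Gob06}). Step (2) adapts the usual order-theoretic proof that trees have the fixed point property. Rivera-Letelier used fixed point arguments on the tree in \cite{RL03} to find a repelling fixed point. The function $t_R^\alpha$, and the idea of combining it with the equidistribution of preimages, are Bottiglione's.

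\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} collects the standard facts that we need. In Section~\ref{sec:branches} we construct the branches (Section~\ref{sec:splitting}), find their fixed points (Section~\ref{sec:fixed}), and prove Theorem~\ref{thm:count} (Section~\ref{sec:counting}). Theorem~\ref{thm:equi} is proved in Section~\ref{sec:equi}. No result of \cite{Bot26} is used.

\section{Preliminaries}\label{sec:prelim}

Throughout, $R\in K(z)$ has degree $d\geq1$ and $\alpha\in\Hyp$. We assume nothing about the characteristic of $K$ or the separability of $R$. The topology on $\Berk$ is the weak one. General references are \cite[Chapters 2, 5 and 9]{BR10} and \cite[Chapters 6 and 7]{Ben19}.

\subsection{Tree structure and the order based at $\alpha$}

The space $\Berk$ is compact and Hausdorff, and any two points $x,y$ are joined by a unique segment $[x,y]$. A subset is connected exactly when it contains the segment joining any two of its points. If $E$ is closed, connected and nonempty, the \textbf{retraction} $r_E(x)$ is the point of $E$ that lies on $[x,y]$ for all $y\in E$.

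The components of $\Berk\smallsetminus\{x\}$ are open. They are the \textbf{directions} at $x$, and $\dir{xy}$ is the one containing $y$. Two segments leaving $x$ in the same direction coincide near $x$. A point of $\PP^1(K)$ has only one direction, so open segments lie in $\Hyp$. The hyperbolic distance $\varrho$ on $\Hyp$ is additive along segments, and $\lambda$ denotes the corresponding length measure.

Write $x\preceq y$ if $x\in[\alpha,y]$, and $x\prec y$ if moreover $x\neq y$. This is a partial order with least element $\alpha$, and $x\prec y$ implies $x\in\Hyp$. The set of points \textbf{behind} $x$,
\[
V^\alpha(x)=\{y\in\Berk : x\prec y\},
\]
is the union of the directions at $x$ that do not contain $\alpha$. So $V^\alpha(x)$ is open, $V^\alpha(x)\cup\{x\}$ is closed, and
\begin{equation}\label{eq:separate}
x\prec y\ \text{ and }\ x\not\prec z\quad\Longrightarrow\quad x\in[y,z].
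\end{equation}
Every totally ordered subset $A$ has a supremum. Indeed, the nested compact sets $V^\alpha(x)\cup\{x\}$, $x\in A$, have a common point $b$, and then $A$ lies in the segment $[\alpha,b]$. The supremum of the empty set is $\alpha$.

\subsection{The action of a rational function and its fixed points}

The map $R:\Berk\to\Berk$ is continuous and preserves both $\PP^1(K)$ and $\Hyp$. It sends each direction $v$ at a point $\xi$ to a direction $R(v)$ at $R(\xi)$. Points and directions have \textbf{local degrees} $\deg_R\xi$ and $\deg_Rv$, which are positive integers with the following properties.

\begin{prop}[\cite{Ben19}, Theorems 7.22, 7.29 and 7.30; \cite{BR10}, Theorem 9.22]\label{prop:standard}
\leavevmode
\begin{enumerate}[(a)]
\item For each $x\in\Berk$, the measure $R^*\delta_x=\sum_{R(\xi)=x}(\deg_R\xi)\,\delta_\xi$ has mass $d$.
\item If $w$ is a direction at $R(\xi)$, the degrees of the directions $v$ at $\xi$ with $R(v)=w$ add up to $\deg_R\xi$.
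\item Each direction $v$ at $\xi$ contains a point $\xi'$ such that $R$ maps $[\xi,\xi']$ homeomorphically onto a segment leaving $R(\xi)$ in the direction $R(v)$, multiplies distances in $[\xi,\xi']\cap\Hyp$ by $\deg_Rv$, and has local degree $\deg_Rv$ at every point of $(\xi,\xi']$.
\end{enumerate}
\end{prop}

We write $h_v:[R(\xi),R(\xi')]\to[\xi,\xi']$ for the inverse of the homeomorphism in (c).

Fixed points in $\Hyp$ are never attracting. Given a fixed point in $\PP^1(K)$, choose a coordinate in which it is $0$, and let $cz^m$ be the first nonzero term of the Taylor series of $R$. The point is \textbf{attracting} if $m\geq2$ or $|c|<1$, \textbf{indifferent} if $m=1$ and $|c|=1$, and \textbf{repelling} if $m=1$ and $|c|>1$. Let $\zeta(a,s)\in\Berk$ be the point given by the closed disk of center $a$ and radius $s$. Then
\begin{equation}\label{eq:classical}
R(\zeta(0,s))=\zeta(0,|c|s^m)\qquad\text{for all small }s>0.
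\end{equation}
In particular no segment of fixed points leaves an attracting point, so such a point is by itself a component of the closed set of fixed points. The non-attracting subtrees are the remaining components. Each $\Gamma\in\nas(R)$ is therefore closed, and $r_\Gamma(\alpha)$ is its least element for $\preceq$.

\subsection{The Laplacian and the equilibrium measure}\label{sec:laplacian}

This subsection plays no part in the count. A \textbf{finite subgraph} $\Sigma$ is the connected hull of finitely many points of $\Hyp$. Suppose that $F:\Hyp\to\RR$ is continuous and piecewise affine on every finite subgraph. Let $\Delta_\Sigma F$ be the discrete measure whose mass at $x\in\Sigma$ is minus the sum of the outgoing slopes of $F|_\Sigma$ at $x$. If a finite signed Radon measure $\mu$ satisfies $\Delta_\Sigma F=(r_\Sigma)_*\mu$ for all $\Sigma$, then by definition $F$ lies in the space $\bdv(\Berk)$ of functions of bounded differential variation, and its \textbf{Laplacian} is $\Delta F=\mu$ (see \cite[Chapter 5]{BR10}).

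\begin{thm}[\cite{FRL10}, Th\'eor\`eme A]\label{thm:preimages}
If $d\geq2$, there is a Radon probability measure $\nu_R$ on $\Berk$ such that $d^{-n}(R^n)^*\delta_x\to\nu_R$ weakly for every $x\in\Hyp$.
\end{thm}

\section{Inverse branches and non-attracting subtrees}\label{sec:branches}

\subsection{Definition and existence of the branches}\label{sec:splitting}

\begin{defn}
A \textbf{splitting} over a nonempty connected set $S\subset\Berk$ is a $d$-tuple of maps $g_1,\dots,g_d:S\to\Berk$, called \textbf{branches}, that are continuous on every closed segment in $S$ and satisfy
\begin{equation}\label{eq:splitting}
R^*\delta_x=\delta_{g_1(x)}+\dots+\delta_{g_d(x)}\qquad\text{for all }x\in S.
\end{equation}
\end{defn}

Note that $R\circ g_i=\id_S$, and that different branches may meet or even coincide. The next lemma rephrases the familiar description of the preimage of a short segment (compare \cite[\S2.8]{Bot26}).

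\begin{lemma}\label{lem:local}
Let $\zeta\neq\zeta'$, let $w=\dir{\zeta\zeta'}$, and let $\eta\in(\zeta,\zeta')$ be close enough to $\zeta$. The maps $h_v$ with $R(v)=w$, each listed $\deg_Rv$ times, form a splitting over $[\zeta,\eta]$. Up to order, every splitting over $(\zeta,\eta]$ or $[\zeta,\eta]$ is given by this list.
\end{lemma}

\begin{proof}
Here $v$ ranges over directions at all preimages of $\zeta$. By Proposition~\ref{prop:standard}\,(a) and (b), the list has $d$ entries and satisfies \eqref{eq:splitting} at $\zeta$. For $\eta$ close to $\zeta$, all the $h_v$ are defined on $[\zeta,\eta]$. The segments $h_v((\zeta,\eta])$ are also pairwise disjoint for such $\eta$, because any two start at different points or in different directions. So for $x\in(\zeta,\eta]$ the points $h_v(x)$ are distinct preimages of $x$. Their local degrees $\deg_Rv$ add up to $d$, hence there are no other preimages and \eqref{eq:splitting} holds at $x$.

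If $g$ is a branch of any splitting over $(\zeta,\eta]$, the finitely many closed sets $\{g=h_v\}$ partition $(\zeta,\eta]$. By connectedness $g$ equals a single $h_v$, and \eqref{eq:splitting} at $\eta$ shows that each $h_v$ occurs $\deg_Rv$ times. The statement for $[\zeta,\eta]$ follows by continuity.
\end{proof}

\begin{prop}\label{prop:global}
There is a splitting over $\Berk$. Each of its branches $g$ maps $\Hyp$ into $\Hyp$ and satisfies
\begin{equation}\label{eq:lipschitz}
\varrho(g(x),g(y))\leq\varrho(x,y)\qquad\text{for all }x,y\in\Hyp.
\end{equation}
\end{prop}

\begin{proof}
Order splittings by extension. There is a splitting over any single point. The union of a chain of splittings is a splitting, since a connected set containing two points contains the segment between them. By Zorn's lemma there is a maximal splitting $(g_i)$, over a set $S$. Suppose that some point $b$ is not in $S$, and take $a\in S$. Then $S\cap[a,b]$ has the form $[a,\zeta]$ or $[a,\zeta)$.

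In the first case, take a splitting over a short segment $[\zeta,\eta]\subset[\zeta,b]$ from Lemma~\ref{lem:local}, and order it so that it agrees with $(g_i)$ at $\zeta$. Every segment from $S$ to $(\zeta,\eta]$ passes through $\zeta$, so together they form a splitting over $S\cup[\zeta,\eta]$.

In the second case, Lemma~\ref{lem:local} shows that each $g_i$ equals some $h_v$ on a short segment $(\zeta,\eta]\subset(\zeta,a]$. Put $g_i(\zeta)=h_v(\zeta)$. The connected set $S$ lies in one direction at $\zeta$, so every segment from $\zeta$ to $S$ begins along $[\zeta,\eta]$. We thus get a splitting over $S\cup\{\zeta\}$.

Both cases contradict maximality, so $S=\Berk$. A branch $g$ preserves $\Hyp$ because $R\circ g=\id$. By Lemma~\ref{lem:local} and compactness, a segment $[x,y]\subset\Hyp$ can be cut into finitely many pieces, on each of which $g$ equals some $h_v$ and so divides distances by $\deg_Rv\geq1$. The triangle inequality gives \eqref{eq:lipschitz}.
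\end{proof}

\subsection{The fixed point of a branch}\label{sec:fixed}

Fix a splitting $g_1,\dots,g_d$ over $\Berk$. Any point fixed by a branch is fixed by $R$.

\begin{lemma}\label{lem:segment}
Each branch $g$ has a fixed point $p$ such that
\[
\{x\in\Berk : x\prec g(x)\}=[\alpha,p),
\]
where $[\alpha,\alpha)$ is empty.
\end{lemma}

\begin{proof}
Call the left-hand side $A$. It is contained in $\Hyp$. Let $x\in A$, and let $y\in\Hyp$ satisfy $x\not\preceq y$. By \eqref{eq:separate} we have $x\in(y,g(x))$, so
\[
\varrho(g(y),g(x))\leq\varrho(y,x)<\varrho(y,g(x)).
\]
Hence $y$ lies neither on $[g(y),g(x)]$ nor on $[g(x),x]$. The points $g(y)$ and $x$ are therefore in the same direction at $y$, and so
\[
y\in A\iff y\prec x.
\]
This shows both that $A$ is totally ordered and that it contains $[\alpha,x]$ whenever it contains $x$. With $p=\sup A$, we get $[\alpha,p)\subset A\subset[\alpha,p]$. It remains to prove $g(p)=p$, which also gives $p\notin A$.

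For each $y\prec p$, the map $g$ sends $[y,p)$ into $V^\alpha(y)$, so $y\preceq g(p)$ by continuity. Thus $p\preceq g(p)$. If $g(p)\neq p$, choose $y\in(p,g(p))$. Since $V^\alpha(y)$ is a neighborhood of $g(p)$, any $x\in(p,y)$ close to $p$ satisfies $x\prec y\prec g(x)$. Then $x\in A$ and $p\prec x$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:which}
Let $g$ and $p$ be as in Lemma~\ref{lem:segment}, and suppose that $g(\zeta)=\zeta$. Then $p\neq\zeta$ if and only if either $\zeta$ is an attracting fixed point of $R$, or
\begin{equation}\label{eq:identity}
g\text{ is the identity on }[\eta,\zeta]\text{ for some }\eta\prec\zeta.
\end{equation}
\end{lemma}

\begin{proof}
The set $A=[\alpha,p)$ contains no fixed point of $g$. So $p=\zeta$ if and only if $[\alpha,\zeta)\subset A$, and \eqref{eq:identity} implies $p\neq\zeta$.

Suppose that $\zeta\in\Hyp$ and $p\neq\zeta$. Then some $\eta\prec\zeta$ is not in $A$, and hence no $x\in[\eta,\zeta)$ is in $A$. For such $x$ we have $x\prec\zeta$ and $x\not\prec g(x)$, so $x\in[\zeta,g(x)]$ by \eqref{eq:separate}. But $\varrho(\zeta,g(x))\leq\varrho(\zeta,x)$ by \eqref{eq:lipschitz}. Thus $g(x)=x$, and \eqref{eq:identity} holds.

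Suppose instead that $\zeta\in\PP^1(K)$. There is only one direction at $\zeta$, so by Lemma~\ref{lem:local} the branch $g$ is the inverse of the map \eqref{eq:classical} on the part of $[\alpha,\zeta]$ near $\zeta$. For all $x\prec\zeta$ close to $\zeta$ we therefore have
\[
g(x)\prec x,\qquad g(x)=x,\qquad\text{or}\qquad x\prec g(x),
\]
according as $\zeta$ is attracting, indifferent, or repelling. In the first case $p\neq\zeta$. In the second, \eqref{eq:identity} holds. In the third, $[\alpha,\zeta)\subset A$ and so $p=\zeta$.
\end{proof}

\subsection{Counting non-attracting subtrees}\label{sec:counting}

Let $p_i$ be the fixed point that Lemma~\ref{lem:segment} attaches to $g_i$. Following \cite{Bot26}, define
\[
t_R^\alpha(x)=R^*\delta_x\big(V^\alpha(x)\big),\qquad
T_R^\alpha(\zeta)=\int_{[\alpha,\zeta]}t_R^\alpha\,d\lambda
\qquad(x\in\Berk,\ \zeta\in\Hyp).
\]
(The convention there is $t_R^\alpha(\alpha)=0$, which does not affect $T_R^\alpha$.)

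\begin{theoremone}
We have
\begin{equation}\label{eq:tau}
\tau_R^\alpha=\delta_{p_1}+\dots+\delta_{p_d}.
\end{equation}
In particular $\tau_R^\alpha$ is a positive Radon measure of mass $d$ giving mass $\deg_R\Gamma$ to each $\Gamma\in\nas(R)$, and $\sum_{\Gamma\in\nas(R)}\deg_R\Gamma=d$. Moreover,
\[
T_R^\alpha\in\bdv(\Berk)\qquad\text{and}\qquad\Delta T_R^\alpha=\tau_R^\alpha-d\,\delta_\alpha.
\]
\end{theoremone}

\begin{proof}
Each $p_i$ is fixed by $R$, and it is not attracting by Lemma~\ref{lem:which}. So it suffices to compare the two sides of \eqref{eq:tau} at a point $\zeta$ of some $\Gamma\in\nas(R)$. By \eqref{eq:splitting}, exactly $\deg_R\zeta$ indices $i$ satisfy $g_i(\zeta)=\zeta$. Lemma~\ref{lem:which} then gives
\[
\#\{i : p_i=\zeta\}=\deg_R\zeta-e,
\]
where $e$ is the number of indices $i$ for which $g_i$ satisfies \eqref{eq:identity}.

If $\zeta=r_\Gamma(\alpha)$, then $e=0$. Indeed, a segment as in \eqref{eq:identity} consists of non-attracting fixed points and so lies in $\Gamma$, whereas $\zeta$ is the least element of $\Gamma$.

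If $\zeta\neq r_\Gamma(\alpha)$, then $R$ is the identity on $[r_\Gamma(\alpha),\zeta]$. By Proposition~\ref{prop:standard}\,(c), the direction $w=\dir{\zeta\alpha}$ satisfies $R(w)=w$ and $\deg_Rw=1$, and $h_w$ is the identity near $\zeta$. No other $h_v$ with $R(v)=w$ is the identity near $\zeta$, since its image starts in the direction $v\neq w$. Hence $e=1$ by Lemma~\ref{lem:local}.

In both cases $\deg_R\zeta-e=\tau_R^\alpha(\{\zeta\})$, which proves \eqref{eq:tau}. The subtrees are disjoint, so $\tau_R^\alpha(\Gamma)=\deg_R\Gamma$ by definition, and the counting formula follows.

We turn to the Laplacian. By \eqref{eq:splitting}, Lemma~\ref{lem:segment} and \eqref{eq:tau},
\begin{equation}\label{eq:distribution}
t_R^\alpha(x)=\#\{i : x\prec g_i(x)\}=\#\{i : x\prec p_i\}=\tau_R^\alpha\big(V^\alpha(x)\big).
\end{equation}
Therefore $T_R^\alpha(\zeta)=\sum_i\lambda([\alpha,\zeta]\cap[\alpha,p_i])$. On a finite subgraph $\Sigma$, the $i$-th summand increases with slope $1$ along $[r_\Sigma(\alpha),r_\Sigma(p_i)]$ and is constant on the parts of $\Sigma$ that branch off this segment. Thus
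\[
\Delta_\Sigma T_R^\alpha=\sum_{i=1}^d\big(\delta_{r_\Sigma(p_i)}-\delta_{r_\Sigma(\alpha)}\big)=(r_\Sigma)_*(\tau_R^\alpha-d\,\delta_\alpha)
\]
for every $\Sigma$. By Section~\ref{sec:laplacian}, this is the last assertion.
\end{proof}

The branches depend on choices, but \eqref{eq:tau} shows that the unordered list $p_1,\dots,p_d$ does not.

\begin{ex}
Let $|2|=1$, $R(z)=z^2$, and $\alpha=\zeta(1,s_0)$ with $0<s_0<1$. For $0\leq s\leq1$ the two branches send $\zeta(1,s)$ to $\zeta(1,s)$ and to $\zeta(-1,s)$. The first fixes $\alpha$, so $p_1=\alpha$. The second sends each point of $[\alpha,\zeta(0,1))$ behind itself and fixes $\zeta(0,1)$, so $p_2=\zeta(0,1)$. Both points lie in the same non-attracting subtree, which therefore has degree $2$ and is the only one.
\end{ex}

\section{Equidistribution}\label{sec:equi}

\begin{theoremtwo}
If $d\geq2$, the probability measures $\mu_n=d^{-n}\tau^\alpha_{R^n}$ converge weakly to $\nu_R$.
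\end{theoremtwo}

\begin{proof}
Let $X$ be the set of $x\in\Hyp$ with $\nu_R(\{x\})=0$. It omits only countably many points of $\Hyp$. The boundary of $V^\alpha(x)$ is contained in $\{x\}$, so it is $\nu_R$-null for $x\in X$. Apply \eqref{eq:distribution} to $R^n$, and then use Theorem~\ref{thm:preimages} with the Portmanteau theorem \cite[Theorem A.13]{BR10}. This gives
\[
\mu_n\big(V^\alpha(x)\big)=d^{-n}(R^n)^*\delta_x\big(V^\alpha(x)\big)\longrightarrow\nu_R\big(V^\alpha(x)\big)\qquad\text{for all }x\in X.
\]
Hence $\int f\,d\mu_n\to\int f\,d\nu_R$ for every $f$ in the linear span $\mathcal{A}$ of the constants and the indicator functions of the sets $V^\alpha(x)$, $x\in X$. Any two of these sets are nested or disjoint, so $\mathcal{A}$ is closed under products. It now suffices to approximate a continuous $f:\Berk\to\RR$ uniformly by elements of $\mathcal{A}$.

Given $y\neq z$, choose $x\in(y,z)\cap X$ different from $r_{[y,z]}(\alpha)$. Then $V^\alpha(x)$ contains exactly one of $y$ and $z$. As neither point is on its boundary, it also separates all nearby pairs. For $\varepsilon>0$, the pairs with $|f(y)-f(z)|\geq\varepsilon$ form a compact set, so finitely many such sets $V^\alpha(x)$ separate all of them. These sets cut $\Berk$ into finitely many cells whose indicator functions lie in $\mathcal{A}$, and $f$ varies by at most $\varepsilon$ on each cell. So $f$ is within $\varepsilon$ of an element of $\mathcal{A}$.
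\end{proof}

\end{document}
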